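\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}
\newcommand{\ve}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}

\title[Plant cell wall biomechanics with a vanishing averaging radius]{Homogenization of a model for plant cell wall biomechanics with a vanishing stress-averaging radius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ptashnyk and Seguin homogenized a system of elasticity, reaction-diffusion and ordinary differential equations in which non-diffusing cross-links determine the stiffness of a plant cell wall. The cross-links respond to the stress averaged over a radius $\delta$ that is independent of the period $\ve$. We let this radius vanish. For $\delta=0$ we prove global existence of weak solutions, and show that they need not be unique. For $\delta\to0$ and $\delta/\ve\to\kappa\in(0,\infty]$ we derive the macroscopic equations, globally in time and for arbitrary Lipschitz microfibrils. This range is sharp: for $\kappa=0$ we construct solutions whose limits do not satisfy the two-scale equations. For smooth microfibrils the case $\kappa=0$ is justified as long as the accumulated macroscopic strain stays below a fixed constant.
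\end{abstract}

\maketitle

{\small\noindent{\it Key words:} homogenization; periodic unfolding; compensated compactness; elasticity; non-uniqueness; plant modelling.

\noindent{\it AMS subject classifications:} 35B27, 35Q92, 74Qxx, 35A02.}

\section*{Introduction}

A plant cell wall is a matrix of polysaccharides reinforced by cellulose microfibrils. Calcium-pectin cross-links stiffen the matrix, and tension breaks them. Ptashnyk and Seguin \cite{PS} described this feedback by coupling linear elasticity to the chemistry of the matrix, with microfibrils arranged in a pattern of period $\ve$. They proved well-posedness and homogenization for two models. In Model~I the cross-links do not diffuse, and they react to the stress averaged over a ball of fixed radius $\delta$. In Model~II they react to the pointwise stress, but they diffuse. Either device gives compactness of the cross-link density. In particular, it is pointed out in \cite{PS} that the convergence proof for Model~I needs $\delta$ to be independent of $\ve$.

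The later work that we know of retains one of these devices. This applies to the viscoelastic model in \cite{PS2} and to the tissue model of Piatnitski and Ptashnyk \cite{PP}. The closest result is the recent one of Ptashnyk \cite{P}, for locally periodic microstructures. It includes a non-diffusing species with a pointwise reaction law, but the elasticity tensor there depends only on a second species, which diffuses. Similar couplings occur in bone remodelling \cite{MT} and in damage mechanics, where Gr\"utzner and Muntean \cite{GM} obtain well-posedness after mollifying the strain. For variational gradient damage models, the competition between an internal length and the period is studied in \cite{BEMZ}.

In this paper the stiffness depends on a non-diffusing density and the radius $\delta$ vanishes. We obtain three results. (i)~The pointwise model $\delta=0$ has global weak solutions. (ii)~Homogenization holds whenever $\delta\to0$ and $\delta/\ve\to\kappa\in(0,\infty]$. This includes averaging over a fixed number of cells. (iii)~Homogenization can fail for $\kappa=0$, however slowly $\delta/\ve$ tends to zero, and uniqueness can fail for $\delta=0$.

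The main difficulty is that a perturbation of the density acts on the stress through its product with the strain, which is unbounded. A Gronwall argument on the whole domain therefore does not close. However, the accumulated macroscopic strain is finite at almost every point. We freeze the macroscopic data at such a point and compare with an exactly periodic solution in a small ball. The Gronwall constant then depends on the point but not on the ball. The argument combines the div-curl method of Murat and Tartar \cite{MuT} with localization at Lebesgue points, as in \cite{FM}. Showing that an evolution creates no oscillations is a strategy familiar from compressible flow \cite{Lions}. The counterexample uses the corner singularities of transmission problems \cite{Kellogg} and Hill's observation \cite{Hill} that composites with a constant shear modulus are explicitly solvable.

Section~\ref{s:model} contains the model and Section~\ref{s:main} the main results. A priori estimates are derived in Section~\ref{s:est} and the local comparison estimate in Section~\ref{s:local}. Existence and homogenization follow in Section~\ref{s:limit}. The counterexample is given in Section~\ref{s:counter}, and Section~\ref{s:sum} records what remains open.

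\section{Formulation of the mathematical model}\label{s:model}

Let $\Omega=(0,a_1)\times(0,a_2)\times(\R/a_3\mathbb Z)$, with points $x=(\hat x,x_3)$, and let $\Omega_T=(0,T)\times\Omega$. The faces $x_1=0$ and $x_1=a_1$ are denoted by $\Gamma_{\mathcal I}$ and $\Gamma_{\mathcal E}$. Let $Y=(0,1)^2$, and let $Y_F$ be an open Lipschitz set such that $\overline Y_F\subset Y$ and $Y_M=Y\setminus\overline Y_F$ is connected. Functions on $Y$ are extended periodically, and $\langle\cdot\rangle$ is the mean over $Y$.

The microfibrils are the cylinders over $\ve(Y_F+\xi)$, for those $\xi\in\mathbb Z^2$ with $\ve(Y+\xi)\subset(0,a_1)\times(0,a_2)$. The rest of $\Omega$ is the matrix $\Omega^\ve_M$, and $\Omega^\ve_{M,T}=(0,T)\times\Omega_M^\ve$. The tensor $\E^\ve(b,x)$ equals $\E_M(b)$ in the matrix and $\E_F$ in the microfibrils. The tensor $\E(b,y)$ is defined on $Y$ in the same way.

Fix $0<\delta_0<\min_i a_i/2$. For $0<\delta\le\delta_0$ put
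\[
\cA_\delta g(x)=\frac1{|B_\delta(x)\cap\Omega|}\int_{B_\delta(x)\cap\Omega}g,\qquad \cA_0g=g,\qquad \cN_\delta(\sigma)=(\cA_\delta\tr\sigma)^+ .
\]
The operators $\cA_\delta$ are bounded on $L^q(\Omega)$, uniformly in $\delta$.

The unknowns are the densities $n=(n_1,n_2)$ of demethylesterified pectin and calcium, the cross-link density $b$, and the displacement $u$, with strain $e(u)$. Problem $P(\ve,\delta)$ reads
\begin{equation}\label{micro}
\begin{aligned}
&\partial_tn-\dv(D\nabla n)=F(p^\ve,n)+R_n(n,b,\cN_\delta(\sigma)),\qquad \partial_tb=R_b(n,b,\cN_\delta(\sigma))&&\text{in }\Omega^\ve_{M,T},\\
&\dv\sigma=0,\qquad\sigma=\E^\ve(b,x)e(u)&&\text{in }\Omega_T,\\
&D\nabla n\,\nu=H(n,\sigma)\ \text{ on }\partial\Omega^\ve_M,\qquad\sigma\nu=f\ \text{ on }\partial\Omega,\qquad n(0)=n_0,\quad b(0)=b_0^\ve .
\end{aligned}
\end{equation}
Here $H=G(n)\cN_{\delta_0}(\sigma)$ on $\Gamma_{\mathcal I}$, $H=J(n)$ on $\Gamma_{\mathcal E}$, and $H=0$ elsewhere. The radius in the boundary condition stays fixed, as in Model~II of \cite{PS}, because $\tr\sigma$ has no boundary values.

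For $\delta=\delta_0$ this is Model~I of \cite{PS}, except that our balls wrap around in the periodic direction. The function $p^\ve$ consists of the densities of methylesterified pectin and of the enzyme PME. Its equations involve no other unknown, so we treat it as given. The properties of $p^\ve$ listed below are proved in \cite{PS}.

\begin{assumption}\label{ass}
All densities and the variable $\zeta$ below are non-negative.
\begin{enumerate}
\item $D=(D^1,D^2)$ consists of constant symmetric positive definite matrices. The tensors $\E_F$ and $\E_M(b)$ have the usual symmetries, and are uniformly bounded and uniformly positive definite on symmetric matrices. The map $\E_M$ is locally Lipschitz.
\item $p^\ve$ is uniformly bounded, and $\|p^\ve-p\|_{L^2(\Omega^\ve_{M,T})}\to0$ for some bounded $p$.
\item $F$ and $J$ are locally Lipschitz, $|F|+|J|\le C(1+|n|)$ for bounded $p$, and $G(n)=(0,\gamma_1-\gamma_2n_2)$ with $\gamma_i\ge0$. The $i$th components of $F$, $J$, $R_n$ are non-negative when $n_i=0$, and $R_b\ge0$ when $b=0$.
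\item $R=(R_n,R_b)$ satisfies $|R|\le C(1+|n|+b)(1+\zeta)$ and $R_b\le C(1+|n|+b)$. For densities in a bounded set,
\[
|R(n,b,\zeta)-R(n',b',\zeta')|\le C(1+\zeta')(|n-n'|+|b-b'|)+C|\zeta-\zeta'|.
\]
\item $n_0$ and $b_0^\ve$ are uniformly bounded, and $b_0^\ve\to b_0$ in $L^2(\Omega)$. The load $f\in H^1(0,T;L^2(\partial\Omega))^3$ is orthogonal to the rigid displacements of $\Omega$.
\end{enumerate}
\end{assumption}

The upper bound on $R_b$ and the form of the Lipschitz bound in (4) are not required for Model~I in \cite{PS}. They enter here because $\cN_\delta(\sigma)$ is no longer uniformly bounded. Both hold for the kinetics derived in that paper,
\[
R_b=\frac{k_1n_1n_2}{k_2+n_2}-k_bb\zeta,\qquad R_n=(2,1)\,k_bb\zeta .
\]

A \emph{weak solution} consists of bounded non-negative functions $n\in L^2(0,T;H^1(\Omega_M^\ve))^2$ and $b\in H^1(0,T;L^2(\Omega_M^\ve))$, together with $u\in L^\infty(0,T;H^1(\Omega))^3$ orthogonal to the rigid displacements. The equation for $b$ holds almost everywhere, and the other equations hold in the variational sense. We extend $b$ by zero to the microfibrils.

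\section{Formulation of main results}\label{s:main}

\begin{theorem}\label{t:exist}
Under Assumption~\ref{ass}, $P(\ve,\delta)$ has a weak solution on $(0,T)$ for every $\ve>0$ and $\delta\in[0,\delta_0]$. It is unique if $\delta>0$. Every weak solution satisfies
\begin{equation}\label{apriori}
\|n\|_{L^\infty}+\|\nabla n\|_{L^2}+\|b\|_{L^\infty}+\|\partial_tb\|_{L^\infty(L^2)}+\|u\|_{L^\infty(W^{1,q})}+\|u\|_{C^\vartheta(H^1)}+\|\sigma\|_{C^\vartheta(L^2)}\le C,
\end{equation}
with $q>2$, $\vartheta>0$ and $C$ independent of $\ve$ and $\delta$.

Moreover, let $\ve$ be fixed, let $\delta_j\to0$, and let the initial values of $b$ be bounded and converge in $L^2$. Then any sequence of solutions of $P(\ve,\delta_j)$ has a subsequence along which $n$, $b$ and $e(u)$ converge strongly in $L^2$ to a solution of $P(\ve,0)$.
\end{theorem}

To state the limit problem, define for functions on $Y$
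\[
\cM_\kappa g(y)=\frac{3}{4\pi\kappa^3}\int_{\{z\in\R^3:|z|<\kappa\}}g(y+\hat z)\,dz\quad(0<\kappa<\infty),\qquad\cM_0g=g,\qquad\cM_\infty g=\langle g\rangle .
\]
Derivatives with respect to $y$ are taken with $\partial_{y_3}=0$. Problem $P_\kappa$ asks for bounded non-negative $n(t,x)$ and $b(t,x,y)$, a displacement $u(t,x)$, and a $y$-periodic corrector $\hat u(t,x,y)$, in the natural energy spaces. They satisfy the cell equations
\begin{equation}\label{cell}
\begin{aligned}
&e_0=e(u)+e_y(\hat u),\qquad\sigma_0=\E(b,y)e_0,\qquad\dv_y\sigma_0=0&&\text{in }Y,\\
&\partial_tb=R_b(n,b,N_0),\qquad N_0=(\cM_\kappa\tr\sigma_0)^+,\qquad b|_{t=0}=b_0(x)&&\text{in }Y_M,
\end{aligned}
\end{equation}
and the macroscopic equations
\begin{equation}\label{macro}
\begin{aligned}
&\dv\langle\sigma_0\rangle=0,\qquad\partial_tn-\dv(\mathcal D\nabla n)=F(p,n)+\frac1{|Y_M|}\int_{Y_M}R_n(n,b,N_0)\,dy\quad\text{in }\Omega_T,\\
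&\langle\sigma_0\rangle\nu=f,\qquad|Y_M|\,\mathcal D\nabla n\,\nu=H(n,\langle\sigma_0\rangle)\quad\text{on }\partial\Omega,\qquad n(0)=n_0 .
\end{aligned}
\end{equation}
Here $\mathcal D^i\xi$ is the mean over $Y_M$ of $D^i(\xi+\nabla_yv)$, where $v$ is periodic and this field is divergence free in $Y_M$ and tangent to $\partial Y_F$.

We use the unfolding operator $\cT_\ve v(x,y)=v(\ve\lfloor\hat x/\ve\rfloor+\ve y,x_3)$, set to zero on incomplete cells \cite{CDG}.

\begin{theorem}\label{t:hom}
Let Assumption~\ref{ass} hold, let $\delta_\ve\to0$ and $\delta_\ve/\ve\to\kappa\in[0,\infty]$, and let $(n^\ve,b^\ve,u^\ve)$ solve $P(\ve,\delta_\ve)$. Along a subsequence, $\|n^\ve-n\|_{L^2(\Omega^\ve_{M,T})}\to0$, $u^\ve(t)\rightharpoonup u(t)$ in $H^1(\Omega)$ for every $t$, and
\begin{equation}\label{conv}
\cT_\ve b^\ve\rightharpoonup b,\qquad\cT_\ve e(u^\ve)\rightharpoonup e(u)+e_y(\hat u)\qquad\text{in }L^2(\Omega_T\times Y).
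\end{equation}
\begin{enumerate}
\item[(a)] If $\kappa>0$, the convergence in \eqref{conv} is strong and the limit solves $P_\kappa$. If $\kappa=\infty$, then $b$ is independent of $y\in Y_M$.
\item[(b)] If $\kappa>0$ and some solution of $P_\kappa$ has $e(u)\in L^2(0,T;L^\infty(\Omega))$, then it is the only solution, and the whole family converges.
\item[(c)] Let $\kappa=0$ and let $\partial Y_F$ be of class $C^2$. There is $c_0>0$, depending only on the data, such that on
\[
S=\Big\{(t,x)\in\Omega_T:\int_0^t|e(u)(s,x)|\,ds\le c_0\Big\}
\]
the convergence in \eqref{conv} is strong and \eqref{cell} holds. If $S$ has full measure, the limit solves $P_0$.
\end{enumerate}
\end{theorem}

For $\kappa=\infty$ we thus have $\langle\sigma_0\rangle=\E_{\rm hom}(b)e(u)$ and $N_0=(\tr\E_{\rm hom}(b)e(u))^+$, with the usual homogenized tensor. This is the macroscopic model of \cite{PS} with the average removed from the reaction terms. In (c), Chebyshev's inequality shows that the section of $S$ at time $t$ omits a set of measure at most $Ct^2$.

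The natural remaining question is whether (a) also holds for $\kappa=0$. It does not. We say that a sequence of solutions \emph{fails to homogenize} if no subsequence of $\cT_\ve b^\ve$ converges strongly in $L^2$, and no limit provided by Theorem~\ref{t:hom} solves $P_0$.

\begin{theorem}\label{t:counter}
There are data satisfying Assumption~\ref{ass}, with square microfibrils, $b_0=1$, and a load that is independent of $\ve$ and smooth in time, such that the following holds along $\ve=1/2,1/4,1/6,\dots$
\begin{enumerate}
\item[(a)] For every choice of $\delta_\ve>0$ with $\delta_\ve/\ve\to0$ there are initial values $b_0^\ve\to1$, uniformly, for which the solutions of $P(\ve,\delta_\ve)$ fail to homogenize.
\item[(b)] For $b_0^\ve=1$, each problem $P(\ve,0)$ has at least two solutions, and some sequence of solutions fails to homogenize.
\end{enumerate}
Statement (b) also holds for suitable data with the breakage law $R_b=-b\zeta$.
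\end{theorem}

\section{A priori estimates and well-posedness for $\delta>0$}\label{s:est}

\begin{lemma}\label{l:meyers}
Let $u_i$ solve $\dv(\E_ie(u_i))=0$ in $\Omega$ with tractions $f_i$, $i=1,2$, where the $\E_i$ are measurable and obey the bounds of Assumption~\ref{ass}(1). There are $q\in(2,3]$ and $C$, depending only on these bounds and on $\Omega$, such that
\[
\|u_i\|_{W^{1,q}}\le C\|f_i\|_{L^2(\partial\Omega)},\qquad\|u_1-u_2\|_{H^1}\le C\|(\E_1-\E_2)e(u_2)\|_{L^2}+C\|f_1-f_2\|_{L^2(\partial\Omega)}.
\]
\end{lemma}

\begin{proof}
The second estimate, and the first with $q=2$, follow from Korn's inequality. The form $\int\E_ie(u):e(\psi)+u\cdot\psi$ defines bounded operators $W^{1,q}\to(W^{1,q'})^*$, and the operator for $q=2$ is invertible. These spaces form complex interpolation scales, since reflection makes $W^{1,q}(\Omega)$ a retract of the same space on a torus.

By \v{S}ne\u{\i}berg's theorem, an operator between two such scales that is invertible at an interior exponent is invertible at nearby exponents, with compatible inverses. The range of exponents and the norms of the inverses depend only on the given bounds; see \cite[Appendix]{ABES} and \cite[Theorem~8.1]{KMM}. It remains to note that $f_i$ and $u_i$ define bounded functionals on $W^{1,q'}$ for $2\le q\le3$.
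\end{proof}

There are extension operators $W^{1,r}(\Omega_M^\ve)\to W^{1,r}(\Omega)$, $1\le r<\infty$, bounded uniformly in $\ve$ \cite[Lemma~3.2]{PS}. Hence the Sobolev inequalities on $\Omega^\ve_M$ and the trace inequalities on $\partial\Omega$ hold with uniform constants.

\begin{lemma}\label{l:heat}
Let $\partial_tv-\dv(D^i\nabla v)=g$ in $(t_0,t_0+\tau)\times\Omega_M^\ve$, $\tau\le1$, with flux $h$ on $\partial\Omega$ and no flux into the microfibrils. With $K=\|g\|_{L^\infty(L^2)}+\|h\|_{L^\infty}$ and $C$ independent of $\ve$,
\[
\|v\|_{L^\infty}+\|\nabla v\|_{L^2}\le C\|v(t_0)\|_{L^\infty}+C\tau^{1/6}K .
\]
\end{lemma}

\begin{proof}
The gradient bound is the energy estimate. For $l\ge\|v(t_0)\|_{L^\infty}$ let $w=(v-l)^+$. Let $\mu(l)\le C\tau$ be the space-time measure of $\{w>0\}$, and let $[w]^2=\sup_t\|w\|_{L^2}^2+\iint|\nabla w|^2$. Test with $w$ and use the trace inequality in $W^{1,1}$. This gives
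\[
[w]^2\le CK\int\|w\|_{L^6}|\{w(t)>0\}|^{1/3}dt+CK\iint(w+|\nabla w|)\le CK[w]\,\tau^{1/6}\mu(l)^{1/3}.
\]
Since $\|w\|_{L^{10/3}}\le C[w]$, we get $(l'-l)\mu(l')^{3/10}\le CK\tau^{1/6}\mu(l)^{1/3}$ for $l'>l$. As $1/3>3/10$, Stampacchia's lemma \cite[Chapter~II, Lemma~B.1]{KS} gives the upper bound on $v$. The same argument applies to $-v$.
\end{proof}

\begin{proof}[Proof of \eqref{apriori}, and of Theorem~\ref{t:exist} for $\delta>0$]
Lemma~\ref{l:meyers} bounds $u$ in $L^\infty(W^{1,q})$, whatever $b$ is. Hence $\cN_\delta(\sigma)$ is bounded in $L^\infty(L^q)$ and $\cN_{\delta_0}(\sigma)$ is bounded in $L^\infty$. Let $M(t)=1+\sup_{s\le t}(\|n(s)\|_{L^\infty}+\|b(s)\|_{L^\infty})$. Lemma~\ref{l:heat} and the upper bound on $R_b$ give
\[
M(t_0+\tau)\le CM(t_0)+C\tau^{1/6}M(t_0+\tau).
\]
Iterating with a fixed small $\tau$ bounds $n$ and $b$, and then $\nabla n$ and $\partial_tb$. By H\"older's inequality and interpolation between $L^2$ and $L^\infty$,
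\[
\|(b(t)-b(s))e(u(s))\|_{L^2}\le C|t-s|^{1-2/q}.
\]
Lemma~\ref{l:meyers} now gives the H\"older bounds in \eqref{apriori}.

Let $\delta>0$, and evaluate all nonlinearities at the positive parts of $n$ and $b$. By Lemma~\ref{l:meyers}, the maps $b\mapsto\cN_\delta(\sigma)$ and $b\mapsto\cN_{\delta_0}(\sigma)$ are locally Lipschitz in $L^\infty$. By Lemma~\ref{l:heat}, the Picard map is therefore a contraction for short times on a ball of $(L^\infty\cap L^2(H^1))^2\times L^\infty$. Testing with negative parts and using Assumption~\ref{ass}(3) shows that the fixed point is non-negative. By \eqref{apriori} it extends uniquely to $(0,T)$.
\end{proof}

We also use the classical homogenization of the linear problem in Lemma~\ref{l:heat}. Suppose that the initial value is fixed, and that $g^\ve\chi_{\Omega_M^\ve}\rightharpoonup g$ and $h^\ve\rightharpoonup h$ in $L^2$. Then the extensions of the solutions converge strongly in $L^2(\Omega_T)$ and in $L^2((0,T)\times\partial\Omega)$, and the limit solves
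\begin{equation}\label{linhom}
|Y_M|\big(\partial_tv-\dv(\mathcal D^i\nabla v)\big)=g,\qquad|Y_M|\,\mathcal D^i\nabla v\cdot\nu=h .
\end{equation}
See \cite[Lemmas~3.4 and~5.1, and the proof of Theorem~2.3]{PS}.

\section{Local comparison with periodic solutions}\label{s:local}

\subsection{The cell evolution}
For $\kappa>0$, $\cM_\kappa$ is convolution on the torus with the periodization of $3(\kappa^2-|y|^2)_+^{1/2}/(2\pi\kappa^3)$. This periodized kernel is continuous in $\kappa$ for the supremum norm. As $\kappa\to\infty$ it is a Riemann sum and tends uniformly to $1$. Hence
\begin{equation}\label{kernel}
(0,\infty]\ni\kappa\mapsto\cM_\kappa\in\mathcal L(L^1(Y),L^\infty(Y))\quad\text{is continuous}.
\end{equation}
Also $\cM_\kappa g\to g$ in $L^2(Y)$ as $\kappa\to0$.

Let $n_*(t)\ge0$ be bounded, let $E_*\in L^2(0,T)$ take values in the symmetric matrices, and let $b_*^0\ge0$ be a number. A \emph{cell evolution} on $(0,\tau)$ is a bounded non-negative solution of \eqref{cell} with $(n,e(u),b_0)$ replaced by $(n_*,E_*,b_*^0)$. We denote its fields by $b_*,e_*,\sigma_*,N_*$, with $b_*=0$ in $Y_F$. Put
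\[
\Lambda(t)=1+\|e_*(t)\|_{L^2(Y)}\quad\text{if }\kappa>0,\qquad\Lambda(t)=1+\|e_*(t)\|_{L^\infty(Y)}\quad\text{if }\kappa=0 .
\]
We call the evolution \emph{admissible} if $\Lambda\in L^2(0,\tau)$.

\begin{lemma}\label{l:cell}
An admissible cell evolution exists in each of the following cases.
\begin{enumerate}
\item[(i)] $\kappa>0$ and $\tau=T$. If $\kappa=\infty$, then $b_*$ is constant in $y\in Y_M$.
\item[(ii)] $Y_F=\emptyset$ and $\tau=T$. Then all fields are independent of $y$.
\item[(iii)] $\kappa=0$, $\partial Y_F\in C^2$ and $\int_0^\tau|E_*|\,dt\le c_0$. Here $c_0>0$ depends only on $T$, $Y_F$, the constitutive functions, and bounds for $n_*$ and $b_*^0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For any integrable $\zeta(t)\ge0$, the solution of $b'=R_b(n_*,b,\zeta)$, $b(0)=b_*^0$, stays in an interval $[0,b_{\max}]$ that does not depend on $\zeta$. The elastic cell problem gives $\|e_*\|_{L^2}\le C|E_*|$. For two densities with values in $[0,b_{\max}]$ it gives
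\begin{equation}\label{celllip}
\|\sigma_*-\sigma_*'\|_{L^2(Y)}\le C\|(b_*-b_*')e_*'\|_{L^2(Y)} .
\end{equation}

In case (i), \eqref{kernel} and \eqref{celllip} show that the equation for $b_*$ is an ordinary differential equation in $L^\infty(Y_M)$ with integrable Lipschitz constant $C(1+|E_*(t)|)$. It is therefore globally solvable. For $\kappa=\infty$ it preserves constants. In case (ii) take $e_*=E_*$ and solve a scalar equation.

In case (iii) we use the piecewise Schauder estimate of Li and Nirenberg \cite[Theorem~1.1]{LN}. It gives $\alpha>0$ and $C$ such that $0\le b_*\le b_{\max}$ and $[b_*]_{C^\alpha(Y_M)}\le1$ imply
\[
\|e_*\|_{L^\infty(Y)}+[e_*]_{C^\alpha(Y_M)}\le C|E_*| .
\]
Let $\mathcal K$ be the closed subset of $C([0,\tau];L^2(Y_M))$ on which these two conditions hold at all times. Given $b_*\in\mathcal K$, compute $N_*$ and solve $\partial_t\tilde b=R_b(n_*,\tilde b,N_*)$, $\tilde b(0)=b_*^0$, at each $y$. Since $\|N_*\|_{C^\alpha(Y_M)}\le C|E_*|$, Gronwall's inequality gives $[\tilde b(t)]_{C^\alpha}\le Cc_0$ when $c_0\le1$. By \eqref{celllip}, the map $b_*\mapsto\tilde b$ has Lipschitz constant $Cc_0$ in $C([0,\tau];L^2)$. For small $c_0$ it is a contraction of $\mathcal K$.
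\end{proof}

\subsection{The comparison estimate}
Let $(n^j,b^j,u^j)$ solve $P(\ve_j,\delta_j)$, where $\delta_j\to0$ and the initial values $b_0^j$ are bounded and converge to $b_0$ in $L^2$. We treat two cases together.
\begin{enumerate}
\item[(H)] $\ve_j\to0$ and $\kappa_j=\delta_j/\ve_j\to\kappa$. We put $U=\Omega$.
\item[(L)] $\ve_j=\ve$ is fixed. We put $U=\Omega_M^\ve$ and $\kappa=0$, and use the $y$-independent evolutions of Lemma~\ref{l:cell}(ii).
\end{enumerate}
By \eqref{apriori} and the Arzel\`a--Ascoli theorem, we may pass to a subsequence such that
\[
u^j(t)\rightharpoonup u(t)\ \text{ in }H^1(\Omega),\qquad\sigma^j(t)\rightharpoonup\bar\sigma(t)\ \text{ in }L^2(\Omega)\qquad\text{for every }t.
\]
We may also assume that $n^j$ converges to a bounded function $n$, strongly in $L^2$ on the matrix and on $\partial\Omega$. This follows from the result quoted at \eqref{linhom} in case (H), and from the Aubin--Lions lemma in case (L).

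Put $N^j=\cN_{\delta_j}(\sigma^j)$ and $v^j=(b^j,e(u^j),N^j)$. For a function $g$ of $y$ write $g^{(j)}(x)=g(\hat x/\ve_j)$.

\begin{proposition}\label{p:local}
Let $x_0\in U$ be a Lebesgue point, in the square mean, of the map
\[
x\mapsto\big(n(\cdot,x),e(u)(\cdot,x),b_0(x)\big)\in L^2(0,T)\times L^2(0,T)\times\R .
\]
Let $(n_*,E_*,b_*^0)$ be its value at $x_0$. If $v_*=(b_*,e_*,N_*)$ is an admissible cell evolution on $(0,\tau)$ with these data, then
\[
\lim_{r\to0}r^{-3}\limsup_{j\to\infty}\int_0^\tau\!\!\int_{B_r(x_0)}|v^j-v_*^{(j)}|^2\,dx\,dt=0 .
\]
\end{proposition}

\begin{proof}
Take $r$ so small that $\overline B_{4r}(x_0)\subset U$. Let $\varphi\in C_c^\infty(B_{2r}(x_0))$ satisfy $0\le\varphi\le1$ and equal $1$ on $B_r(x_0)$. In this proof $\|\cdot\|$ is the norm of $L^2(\Omega)$. The constant $C$ may depend on $x_0$ and $v_*$, but not on $r$ or $j$. Put
\begin{gather*}
d^j=b^j-b_*^{(j)},\qquad Z^j=e(u^j)-e_*^{(j)},\qquad S^j=\sigma^j-\sigma_*^{(j)},\qquad w^j=1+|e_*^{(j)}|,\\
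X(t)=\limsup_j\|\varphi w^j(t)d^j(t)\|,\qquad g(t)=\|\varphi\,(e(u)(t)-E_*(t))\| .
\end{gather*}
For large $j$, the $L^2(B_{3r}(x_0))$ norms of $Z^j(t)$, $S^j(t)$ and $w^j(t)$ are at most $C\Lambda(t)$. This justifies the uses of Fatou's lemma for upper limits below.

\emph{Step 1: the elastic equations.} We claim that for almost every $t$,
\begin{equation}\label{step1}
\limsup_j\big(\|\varphi Z^j\|+\|\varphi S^j\|\big)\le C(X+g).
\end{equation}
In $B_{3r}(x_0)$ we have $\dv S^j=0$ and $Z^j=e(z^j)$, where
\[
z^j=u^j-E_*x-\ve_j\hat u_*^{(j)}\to z=u-E_*x\quad\text{strongly in }L^2 .
\]
Here $\hat u_*$ is the corrector of the cell evolution; it vanishes in case (L). Also $S^j\rightharpoonup\bar S=\bar\sigma-\langle\sigma_*\rangle$. Integrating by parts before and after passing to the limit gives
\[
\int\varphi^2S^j:Z^j=-\int S^j:(z^j\otimes\nabla\varphi^2)\ \longrightarrow\ \int\varphi^2\bar S:(e(u)-E_*)\le g\,\limsup_j\|\varphi S^j\| .
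\]
On the other hand $|S^j-\E^{\ve_j}(b^j,x)Z^j|\le Cw^j|d^j|$. With $h=\limsup_j\|\varphi Z^j\|$ we obtain $\limsup_j\|\varphi S^j\|\le C(h+X)$. Ellipticity then gives $h^2\le C(h+X)g+CXh$, and \eqref{step1} follows.

\emph{Step 2: the ordinary differential equation.} Near $x_0$, the operator $\cA_{\delta_j}$ acts on periodic functions as $\cM_{\kappa_j}$. By \eqref{kernel} if $\kappa>0$, and by the definition of $\Lambda$ if $\kappa=0$, we have for large $j$
\begin{equation}\label{weight}
N_*(t)\le C\Lambda(t),\qquad\cA_{\delta_j}\big(w^j(t)^2\big)\le C\Lambda(t)^2 .
\end{equation}
Furthermore,
\begin{equation}\label{Ndiff}
|N^j-N_*^{(j)}|\le C\cA_{\delta_j}|S^j|+\rho_j^{(j)},\qquad\rho_j=|(\cM_{\kappa_j}-\cM_\kappa)\tr\sigma_*| .
\end{equation}
Subtract the equations for $b^j$ and $b_*^{(j)}$, and apply Gronwall's inequality at each point of the matrix. Since $\Lambda\in L^1(0,\tau)$,
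\begin{equation}\label{pointwise}
|d^j(t)|\le Cm^j+C\int_0^t\big(\cA_{\delta_j}|S^j(s)|+\rho_j^{(j)}(s)\big)ds,\qquad m^j=|b_0^j-b_*^0|+\int_0^\tau\Lambda\,|n^j-n_*|\,ds .
\end{equation}
Set $m^j=0$ in the microfibrils, where $d^j=0$. We multiply \eqref{pointwise} by $\varphi w^j(t)$ and estimate the three terms.

First, let $m=|b_0-b_*^0|+\int_0^\tau\Lambda|n-n_*|\,ds$. The functions $m^j$ are uniformly bounded, and $m^j-m\to0$ in $L^2$ on the matrix. The functions $w^j(t)^2$ are equi-integrable and converge weakly to their mean. Hence
\[
\limsup_j\|\varphi w^j(t)m^j\|\le C\Lambda(t)\|\varphi m\| .
\]
Second, Jensen's inequality, Fubini's theorem and \eqref{weight} give
\begin{equation}\label{fubini}
\begin{aligned}
\big\|\varphi w^j(t)\cA_{\delta_j}|S^j(s)|\big\|^2&\le\int|S^j(s)|^2\cA_{\delta_j}\big(\varphi^2w^j(t)^2\big)\\
&\le C\Lambda(t)^2\int_{B_{3r}(x_0)}\big(\varphi+\delta_j\|\nabla\varphi\|_{L^\infty}\big)^2|S^j(s)|^2 .
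\end{aligned}
\end{equation}
The term containing $\delta_j$ disappears as $j\to\infty$. Third, $\|(1+|e_*(t)|)\rho_j(s)\|_{L^2(Y)}$ is at most $C\Lambda(t)\Lambda(s)$ and tends to zero. Indeed, if $\kappa>0$ then $\rho_j(s)\to0$ uniformly. If $\kappa=0$ then $e_*(t)$ is bounded and $\rho_j(s)\to0$ in $L^2(Y)$.

Together with \eqref{step1}, these estimates yield
\[
X(t)\le C\Lambda(t)\Big(\|\varphi m\|+\int_0^t(X+g)\,ds\Big).
\]

\emph{Step 3: conclusion.} Gronwall's inequality gives $X(t)\le C\Lambda(t)(\|\varphi m\|+\|g\|_{L^2(0,\tau)})$. Use \eqref{step1}, \eqref{Ndiff}, and \eqref{fubini} with the weight $w^j$ replaced by $1$. We obtain
\[
\limsup_j\int_0^\tau\|\varphi(v^j-v_*^{(j)})\|^2dt\le C\big(\|\varphi m\|^2+\|g\|_{L^2(0,\tau)}^2\big).
\]
The right-hand side is $o(r^3)$ because $x_0$ is a Lebesgue point.
\end{proof}

Put $V^j=\cT_{\ve_j}v^j$ in case (H) and $V^j=v^j$ in case (L). By \eqref{apriori}, $V^j$ is bounded in $L^q$. Along a further subsequence, $V^j\rightharpoonup V$ in $L^q$ and $|V^j-V|^2\rightharpoonup\mu$ in $L^{q/2}$.

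\begin{corollary}\label{c:strong}
For almost every $x_0\in U$ the following holds. If $v_*$ is an admissible cell evolution on $(0,\tau)$ with the data of $x_0$, then $V(\cdot,x_0,\cdot)=v_*$ and $\mu(\cdot,x_0,\cdot)=0$ on $(0,\tau)\times Y$.
\end{corollary}

\begin{proof}
Expanding the square gives
\[
\int_{B_{r/2}(x_0)}\int_0^\tau\!\!\int_Y\big(\mu+|V-v_*|^2\big)=\lim_j\int_{B_{r/2}(x_0)}\int_0^\tau\!\!\int_Y|V^j-v_*|^2\le\limsup_j\int_0^\tau\!\!\int_{B_r(x_0)}|v^j-v_*^{(j)}|^2 .
\]
Take $x_0$ as in Proposition~\ref{p:local}, and also a Lebesgue point of $\mu$ and $V$ as functions of $x$ with values in $L^1((0,T)\times Y)$ and $L^2((0,T)\times Y)$. Divide by $r^3$ and let $r\to0$.
\end{proof}

\section{Existence for $\delta=0$ and derivation of the macroscopic equations}\label{s:limit}

\begin{proof}[Completion of the proof of Theorem~\ref{t:exist}]
Consider case (L). By Lemma~\ref{l:cell}(ii) and Corollary~\ref{c:strong}, $v^j$ converges strongly in $L^2(\Omega_{M,T}^\ve)$. Its limit $(b,e(u),N)$ satisfies
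\[
N=(\tr\E_M(b)e(u))^+,\qquad\partial_tb=R_b(n,b,N),\qquad b(0)=b_0 .
\]
Strong convergence of $b^j$ and Lemma~\ref{l:meyers} show that $u^j$ converges in $L^2(0,T;H^1(\Omega))$ to the elastic solution with density $b$. Assumption~\ref{ass}(4) lets us pass to the limit in the equation for $n^j$. Thus the limit solves $P(\ve,0)$. Taking $\delta_j>0$ proves existence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:hom}]
Consider case (H). The weak convergences follow from \eqref{apriori} and the compactness theorem for unfolded gradients \cite{CDG}.

(a) Lemma~\ref{l:cell}(i) applies at almost every $x_0$, with $\tau=T$. By Corollary~\ref{c:strong}, $\mu=0$, the limit satisfies \eqref{cell}, and $V=(b,e_0,N_0)$. Thus $V^j\to V$ strongly in $L^2$. For $\kappa=\infty$ the same lemma shows that $b$ is independent of $y$.

It follows that $\bar\sigma=\langle\sigma_0\rangle$, which gives the elastic equations in \eqref{macro}. By Assumption~\ref{ass}(4), the unfolded reaction terms converge in $L^1(\Omega_T\times Y_M)$, and they are bounded in $L^2$. Since $\sigma^j(t)\rightharpoonup\bar\sigma(t)$ for each $t$, we have $\cN_{\delta_0}(\sigma^j)\to\cN_{\delta_0}(\bar\sigma)$ pointwise and boundedly. The equation for $n$ now follows from \eqref{linhom}.

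(c) Apply Lemma~\ref{l:cell}(iii) and Corollary~\ref{c:strong} at almost every $x_0$, with the largest $\tau\le T$ such that $\int_0^\tau|e(u)(s,x_0)|\,ds\le c_0$. Then $\mu=0$ and \eqref{cell} holds on $S\times Y$. If $S$ has full measure, conclude as in (a).

(b) Let a prime denote the given solution, and put $\lambda(t)=1+\|e(u')(t)\|_{L^\infty}$. By \eqref{kernel}, $N_0'\le C\lambda$ and $\cM_\kappa|e_0'|^2\le C\lambda^2$. Let a tilde denote the difference from another solution. With norms in $L^2(\Omega\times Y)$, put $Z(t)=\int_0^t(\lambda\|\tilde n\|+\|\tilde\sigma_0\|)\,ds$. As in \eqref{pointwise},
\[
|\tilde b(t)|\le C\int_0^t(\lambda|\tilde n|+\cM_\kappa|\tilde\sigma_0|)\,ds .
\]
As in \eqref{fubini}, this gives $\|\tilde b\|\le CZ$ and $\|\tilde b\,e_0'\|\le C\lambda Z$. Testing the elastic equations with $(\tilde u,\tilde{\hat u})$ gives $\|\tilde\sigma_0\|\le C\|\tilde b\,e_0'\|\le C\lambda Z$. Testing the equation for $\tilde n$ with $\tilde n$ and using the trace inequality, we find
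\[
\frac d{dt}\big(\|\tilde n\|^2+Z^2\big)\le C\lambda^2\big(\|\tilde n\|^2+Z^2\big).
\]
Since $\lambda\in L^2(0,T)$, the two solutions coincide.
\end{proof}

\section{Failure of uniqueness and of homogenization for $\kappa=0$}\label{s:counter}

The construction alternates two loads. Antiplane shear amplifies any damage near a corner of a microfibril. In-plane tension then lets the damaged zone create a small amount of damage at a much larger distance from the corner. Infinitely many such stages fit into a finite time.

\subsection{The data}
Let $a_1=a_2=T=1$. In each cell we use the rescaled coordinate $y\in(-\frac12,\frac12)^2$, and we take $Y_F=\{|y_1|+|y_2|<\frac14\}$. Let $\varrho(y)$ be the distance to the four corners of $Y_F$, and let $y^*=(0,\frac14)$.

Write $\beta=1-b$. Fix smooth monotone functions $m$ and $d$ such that
\[
m=0\text{ for }\beta\le\tfrac12,\quad m=\tfrac12\text{ for }\beta\ge\tfrac34,\qquad d=1\text{ for }\beta\le\tfrac18,\quad d=0\text{ for }\beta\ge\tfrac14 .
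\]
In the matrix put $a=1$ and $m=m(\beta)$. In the microfibrils put $a=5$ and $m=0$. Let $\ell=(1-m)/(1+m)\in[\frac13,1]$. For a symmetric matrix $e$ write $v=e_{11}+e_{22}$ and $s=e_{11}-e_{22}$, and define
\begin{equation}\label{tensor}
\E e:e=\ell v^2+s^2+4e_{12}^2+4a(e_{13}^2+e_{23}^2)+20e_{33}^2+2e_{33}(s+2e_{23}-2\ell v).
\end{equation}
This form is uniformly positive definite by the Cauchy--Schwarz inequality. If $e_{33}=0$, then
\[
\sigma_{11}=\ell v+s,\quad\sigma_{22}=\ell v-s,\quad\sigma_{12}=2e_{12},\quad\sigma_{13}=2ae_{13},\quad\sigma_{23}=2ae_{23},\qquad\tr\sigma=s+2e_{23}.
\]

Let $\gamma=1-\frac2\pi\arccos\frac13\in(0,\frac14)$. For $k\ge k_0$ put
\[
r_k=e^{-k^2},\quad\theta_k=e^{-5k},\quad\eta_k=e^{-2(k+1)^2},\quad I_k=(2^{-k-1},3\cdot2^{-k-2}),\quad J_k=(3\cdot2^{-k-2},2^{-k}).
\]
The integer $k_0$ will be large. The constants $c,C>0$ below are independent of $k_0$, $k$, $\ve$ and $\delta$. Stage $k$ consists of $I_k$ followed by $J_k$, and is followed by stage $k-1$.

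Using rescaled copies of one bump function, choose $A,P\ge0$, positive exactly on $\bigcup I_k$ and $\bigcup J_k$ respectively, such that
\[
\int_{I_k}A^2\,dt=k^3r_k^\gamma,\qquad\int_{J_k}P^2\,dt=r_k .
\]
Both functions are smooth, also at $t=0$. The load is $f=\Sigma(t)\nu$. On $I_k$, the only non-zero entries of $\Sigma$ are $\Sigma_{23}=\Sigma_{32}=A$. On $J_k$, $\Sigma=P\operatorname{diag}(1-\theta_k,1+\theta_k,0)$. At other times $\Sigma=0$. This load is equilibrated, and it is normal on $\Gamma_{\mathcal I}$, as in \cite{PS}.

Finally take $F=(1,0)$, $R_n=J=G=0$ and $n_0=0$, so that $n=(t,0)$, and let
\[
R_b=-b\,\big[A(n_1)(1-b)^++P(n_1)\,d(1-b)\big]\,\zeta .
\]
Assumption~\ref{ass} holds.

Suppose that $b\in[0,1]$ is independent of $x_3$. Then so is $u$, and the elastic equations split into an antiplane and a plane problem. On $I_k$ we have $u=A\,(0,0,w)$, where $\dv(a\nabla w)=0$ in $(0,1)^2$ and $a\partial_\nu w=\nu_2$ on its boundary. The function $g=\partial_2w$ does not depend on $b$. On $J_k$ we have $u=P\,(u',0)$, where $u'$ solves the plane problem with unit amplitude. Writing $s$ for $e_{11}(u')-e_{22}(u')$, we obtain
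\begin{equation}\label{beta}
\partial_t\beta=A^2\beta(1-\beta)(\cA_\delta g)^+\ \text{ on }I_k,\qquad\partial_t\beta=P^2(1-\beta)\,d(\beta)\,(\cA_\delta s)^+\ \text{ on }J_k .
\end{equation}

\subsection{The antiplane field}

\begin{lemma}\label{l:corner}
In every cell $|g|\le C\varrho^{-\gamma}$. At points of the matrix with $|y-y^*|<c$ we have $g\ge c|y-y^*|^{-\gamma}$.
\end{lemma}

\begin{proof}
We have $a\nabla w=(-\partial_2\psi,\partial_1\psi)$, where $\dv(a^{-1}\nabla\psi)=0$ and $\psi=x_1$ on the boundary. The coefficient is even about each line $x_1\in\frac\ve2\mathbb Z$. Solve this Dirichlet problem between two adjacent such lines, and extend $\psi-x_1$ by odd reflection. By uniqueness, $\psi=x_1$ on all these lines.

In a cell with centre $x^c$ put $\Psi=(\psi-x_1^c)/\ve$. Then $\Psi$ is odd in $y_1$ and equals $\frac12$ at $y_1=\frac12$. By the maximum principle, $0\le\Psi\le\frac12$ for $y_1>0$. Moreover $\Psi\ge\Psi_*>0$ in this half cell. Here $\Psi_*$ is one fixed solution whose continuous boundary values lie in $[0,\frac12]$, vanish off the side $y_1=\frac12$, and are not identically zero. Standard estimates for flat interfaces and flat boundaries bound $\nabla\Psi$ away from the corners of the microfibrils.

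Near a corner use polar coordinates $(r,\phi)$ in which the matrix is $|\phi|<3\pi/4$. Expand $\Psi=\sum c_ir^{\lambda_i}\Phi_i(\phi)$ for $r\le\frac18$, where $-(a^{-1}\Phi_i')'=\lambda_i^2a^{-1}\Phi_i$ on the circle. The transmission conditions give
\[
3\sin\pi\lambda=2\sin\tfrac{\pi\lambda}2\ \text{ for odd modes},\qquad3\sin\pi\lambda=-2\sin\tfrac{\pi\lambda}2\ \text{ for even modes}.
\]
The only exponent in $(0,1]$ is $\lambda_1=1-\gamma$. Its mode is odd, is positive for $0<\phi<\pi$, and equals $\sin\lambda_1\phi$ in the matrix. Since $\Psi$ is bounded, $|c_1|\le C$, and the sum of the other terms has gradient at most $C$ for $r\le\frac1{16}$. This proves the upper bound.

At $y^*$ measure $\phi$ from the positive $y_2$ direction towards the positive $y_1$ direction. The coefficient $c_1$ is a fixed positive multiple of $\int a^{-1}\Psi\Phi_1\,d\phi$ over $r=\frac18$. Comparison with $\Psi_*$ gives $c_1\ge c$. In the matrix, therefore,
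\[
g=\partial_{y_1}\Psi=c_1\lambda_1r^{-\gamma}\cos\gamma\phi+O(1),
\]
and $\cos\gamma\phi\ge\frac12$. This proves the lower bound.
\end{proof}

\subsection{Propagation of damage through the scales}
Let $\omega_k\subset\omega_k'$ be the discs with centre $y^*+(0,r_k)$ and radii $r_k/4$ and $3r_k/8$. They lie in the matrix. Put $\omega=\omega_{k_0+1}$. Call a cell \emph{even} or \emph{odd} according to the parity of its column.

\begin{lemma}\label{l:domino}
Let $k_0$ be large enough, let $K>k_0$, and let $0<\delta/\ve\le r_K/8$. Take $\beta(0)=\eta_K$ in the even cells and $\beta(0)=0$ in the odd cells. Then for $t\ge2^{-k_0-1}$, the mean of $\beta(t)$ over the copies of $\omega$ is at least $0.7$ in the even cells and at most $0.02$ in the odd cells.
\end{lemma}

\begin{proof}
By uniqueness the solution is independent of $x_3$, so \eqref{beta} holds. In particular, $\beta$ is non-decreasing in time and $0\le\beta<1$. Write $\kappa=\delta/\ve$.

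\emph{Step 1: the softened region.} Lemma~\ref{l:corner} gives $|\cA_\delta g|\le C_1\max(\varrho,\kappa)^{-\gamma}$. During $J_k$, $\beta$ changes only where $\beta<\frac14$, and it cannot cross $\frac14$. Thus $m(\beta)$ and $u'$ are constant in time on $J_k$. During $I_k$, $\log(\beta/(1-\beta))$ grows at the rate $A^2(\cA_\delta g)^+$. Hence
\[
\frac{\beta(t)}{1-\beta(t)}\le\frac13\exp\Big((\cA_\delta g)^+\int_0^tA^2\Big).
\]
If $m(\beta)\ne0$, the left-hand side exceeds $1$. So for $t\le2^{-k}$,
\begin{equation}\label{support}
m(\beta)\neq0\ \Longrightarrow\ \max(\varrho,\kappa)<\rho_k:=\Big(C_1\sum_{i\ge k}i^3r_i^\gamma\Big)^{1/\gamma}\le Ck^{3/\gamma}r_k .
\end{equation}
For large $k_0$ we have $\rho_k\le r_{k-1}/16$. Also $\rho_k^{1/2}/\theta_k\to0$ as $k\to\infty$.

\emph{Step 2: good cells.} On $J_k$ write $u'=u_0+u_1$. Here $u_0$ is the affine solution for $m=0$, which has $v=1$, $s=-\theta_k$ and $e_{12}=0$. Normalize $u_1$ by a rigid displacement. The energy estimate and \eqref{support} give
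\[
\|\nabla u_1\|_{L^2((0,1)^2)}^2\le C\|\ell-1\|_{L^2((0,1)^2)}^2\le C\rho_k^2 .
\]
Call a cell \emph{good} if, for every $k\ge k_0$, the mean of $|\nabla u_1|^2$ over the cell on $J_k$ is at most $\rho_k$. By Chebyshev's inequality, the proportion of cells that are not good is at most $C\sum_{k\ge k_0}\rho_k\le0.01$.

\emph{Step 3: the plane field in a good cell.} We work in the rescaled cell. The plane equations read $\Delta u'+\nabla(\ell v)=0$. Taking the divergence shows that $h=(\ell+1)v$ is harmonic. We have $\|h-2\|_{L^2(Y)}\le C\rho_k^{1/2}$, so $1\le h\le3$ for $|y|\le0.4$. This disc contains the support of $m$ in the cell.

Let $\Theta$ be the Newtonian potential of $\frac12hm\chi_Y$, so that $\Delta\Theta=\frac12hm$ in $Y$ and $\|\nabla^2\Theta\|_{L^2}\le C\rho_k$. Since $\ell v=\frac12h(1-m)$, the function $z=u_1-\nabla\Theta$ satisfies $\Delta z=-\frac12\nabla h$. It is therefore biharmonic, and $\|\nabla z\|_{L^2(Y)}\le C\rho_k^{1/2}$. Interior estimates give, for $|y|\le0.4$ outside the support of $m$,
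\begin{equation}\label{signal}
s(y)=-\theta_k+\frac1{2\pi}\int_Y\frac{(y_2-y_2')^2-(y_1-y_1')^2}{|y-y'|^4}\,(hm)(y')\,dy'+O(\rho_k^{1/2}).
\end{equation}

\emph{Step 4: good odd cells.} We show that $\beta=0$ for $|y|\le0.35$ at all times. In the stages with $\rho_k\le\kappa$, \eqref{support} gives $m=0$ everywhere, so that $s=-\theta_k<0$. Then \eqref{beta} gives $\partial_t\beta\le C_\delta\beta$, and the claim holds throughout these stages.

Only finitely many stages remain. Suppose that the claim holds at the start of $I_k$. By \eqref{beta} it holds at the end of $I_k$. Together with \eqref{support}, this gives $m=0$ in the whole cell. By \eqref{signal}, $s<0$ for $|y|\le0.4$, so the claim persists through $J_k$.

\emph{Step 5: good even cells.} We show by downward induction, for $K\ge k\ge k_0+1$, that $\beta\ge\eta_k$ on $\omega_k$ at the start of $I_k$. This holds for $k=K$. Assume it for some $k$.

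The $\kappa$-neighbourhood of $\omega_k$ lies in $\omega_k'$, so $\cA_\delta g\ge cr_k^{-\gamma}$ on $\omega_k$ by Lemma~\ref{l:corner}. At the end of $I_k$, therefore,
\begin{equation}\label{amplify}
\frac\beta{1-\beta}\ge\eta_ke^{ck^3}\ge3,\qquad\text{so that}\quad\beta\ge\tfrac34\ \text{ and }\ m=\tfrac12\ \text{ on }\omega_k .
\end{equation}
Now let $y\in\omega_{k-1}'$ and $|y'-y^*|<\rho_k$. Then
\[
y_2-y_2'\ge\tfrac9{16}r_{k-1},\qquad|y_1-y_1'|\le\tfrac7{16}r_{k-1},\qquad|y-y'|\le2r_{k-1}.
\]
So the kernel in \eqref{signal} is at least $cr_{k-1}^{-2}$. The other three corners contribute $O(\rho_k^2)$ to the integral. Since $r_k^2/r_{k-1}^2=e^{2-4k}$, on $J_k$ we obtain
\[
s\ge-\theta_k+ce^{-4k}-C\rho_k^{1/2}\ge\theta_k\quad\text{on }\omega_{k-1}' .
\]
By \eqref{beta}, at the end of $J_k$ we have $\beta\ge\min(\frac18,\frac78r_k\theta_k)\ge\eta_{k-1}$ on $\omega_{k-1}$. This completes the induction.

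At least $98\%$ of the cells of each parity are good. The lemma follows from Step~4 and from \eqref{amplify} with $k=k_0+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:counter}]
For (a), and for small $\ve$, let $K$ be the largest integer with $\delta_\ve/\ve\le r_K/8$. Use the initial values of Lemma~\ref{l:domino}. Since $K\to\infty$, they satisfy $b_0^\ve\to1$ uniformly.

For (b), fix $\ve$, choose $K$ in the same way, and let $\delta\to0$. Theorem~\ref{t:exist} gives a solution of $P(\ve,0)$ with $b(0)=1$. It is independent of $x_3$ and inherits the conclusion of Lemma~\ref{l:domino}. A second solution is given by $b\equiv1$, for which $s=-\theta_k<0$ on $J_k$.

It remains to show that a sequence satisfying the conclusion of Lemma~\ref{l:domino} fails to homogenize. Put $Q=I_{k_0}\times\Omega\times\omega$. The indicator functions of the even and of the odd cells both converge weakly to $\frac12$. If a subsequence of $\cT_\ve\beta^\ve$ converged strongly in $L^2(Q)$, the two means in the lemma would have the same limit. This is impossible.

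Suppose now that a limit given by Theorem~\ref{t:hom} solves $P_0$. Pass to a subsequence such that $\cT_\ve\beta^\ve\rightharpoonup\bar\beta$ and $(\cT_\ve\beta^\ve)^2\rightharpoonup\overline{\beta^2}$ on $Q$. The function $g=g^\ve$ depends on neither $b$ nor $\delta$. So Theorem~\ref{t:hom}(a), applied with $R_b=0$ and $\delta=\ve$, shows that $\cT_\ve g^\ve\to g_0$ strongly along a further subsequence. Lemma~\ref{l:corner} gives $g_0>0$ on $\Omega\times\omega$.

In the rescaled cells, $g^\ve$ is harmonic and uniformly bounded on a neighbourhood of $\overline\omega$. Since $\delta/\ve\to0$, it follows that $\cT_\ve\cA_\delta g^\ve\to g_0$ strongly on $\Omega\times\omega$ as well. Passing to the limit in \eqref{beta} gives
\[
\partial_t\bar\beta=A^2g_0\,\big(\bar\beta-\overline{\beta^2}\big)\quad\text{on }Q .
\]
On the other hand, the limit strain has $\tr\sigma_0=Ag_0$ on $Q$, so $P_0$ gives $\partial_t\bar\beta=A^2g_0(\bar\beta-\bar\beta^2)$. Hence $\overline{\beta^2}=\bar\beta^2$. This is strong convergence on $Q$, a contradiction.

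Finally, let $R_b=-b\zeta$ and $\delta=0$. In the matrix, replace the last term of \eqref{tensor} by
\[
2e_{33}\big(d(\beta)s+2\chi(\beta)e_{23}-2\ell v\big),
\]
where $\chi$ is smooth, $|\chi|\le2$, and $\chi(\beta)=\beta$ on $[0,1]$. The form remains uniformly positive definite. Replace $A$ and $P$ in the load by $A^2$ and $P^2$. The antiplane and plane problems are unchanged, while in the matrix $\tr\sigma=A^2\beta g$ on $I_k$ and $\tr\sigma=P^2d(\beta)s$ on $J_k$. The equation for $\beta$ is again \eqref{beta} with $\delta=0$. So the densities constructed in (b) also solve this problem, and the preceding argument applies to them without change.
\end{proof}

\section{Summary}\label{s:sum}

With non-diffusing cross-links, existence of solutions requires no averaging of the stress in the reaction terms. Homogenization for general Lipschitz microfibrils requires averaging only on the scale of one period, and Theorem~\ref{t:counter} shows that this scale cannot be reduced.

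The counterexample uses corners and an anisotropic matrix. We do not know whether Theorem~\ref{t:hom}(c) extends to arbitrarily large accumulated strain for smooth microfibrils. By Corollary~\ref{c:strong}, it would be enough to show that the cell evolution with $\kappa=0$ remains admissible. We have also not proved uniqueness for $P_\kappa$ when the macroscopic strain is unbounded, and in that case convergence is obtained only along subsequences.

\end{document}
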